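# Cyclicity of wild division algebras over Laurent series fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic $p>0$. We prove that the central division algebras over $k((t))$ whose residue algebra is a purely inseparable field extension of $k$ are all cyclic if and only if $[k:k^p]\le p$. For separably closed $k$ this decides when every division algebra over $k((t))$ is cyclic. The noncyclic algebras that we construct have a simple residue field extension and any prescribed level prime to $p$. For $[k:k^p]=p$ we also compute the index of every wild Brauer class. Both questions at the end of Zheglov's paper on wild division algebras receive a negative answer.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and let $K=k((t))$. The tame division algebras over $K$ are described by the theory of Jacob and Wadsworth [JW]. Wild algebras of degree $p$ were analysed by Saltman [Sa] and Tignol [Ti].

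Zheglov [Zh] studied wild algebras of higher degree, with the cyclicity question in degree $p^n$ as a stated aim. He proved that period equals index over $K$ when $k$ is a $C_1$-field. He then singled out the algebras $D$ whose residue algebra $\bar D$ is a simple purely inseparable field extension of $k$ and whose level $i$ is prime to $p$. These algebras are *splittable*: the residue map has a section $u:\bar D\to D$. Such an algebra is *good splittable* if the section can be chosen with $u(k)\subset K$, and in that case it is cyclic. The paper [Zh] ends with two questions about this class.

(i) Can one choose $u$ and a parameter $z$ so that the expansions of all the elements $zu(c)z^{-1}$ involve only powers of $z^i$? This would reduce the theory to level one.

(ii) Is $D$ good splittable, and so cyclic, at least when its level is one?

We show that cyclicity is governed exactly by the $p$-rank of $k$.

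If $[k:k^p]\ge p^2$, then for every $i$ prime to $p$ this class contains an algebra of level $i$ in which no noncentral element has central $p$-th power (theorem 2). Such an algebra is not cyclic.

If $[k:k^p]\le p$, then every division algebra whose residue algebra is a purely inseparable field extension of $k$ is cyclic. In this case every $p$-primary class $\alpha\in \mathrm{Br}(K)$ satisfies
$$\operatorname{ind}\alpha=p^m\operatorname{ind}(p^m\alpha),$$
where $p^m\alpha$ is the first tame class among $\alpha,p\alpha,p^2\alpha,\dots$ (theorem 1). Moreover, when $k$ is a $C_1$-field, all division algebras over $K$ are cyclic.

The first noncyclic $p$-algebras are due to Amitsur and Saltman [AS]. They are generic abelian crossed products, and the obstruction comes from a noncyclic Galois extension of the residue field. In our examples $k$ may be separably closed. The obstruction comes instead from a Poisson bracket on an inseparable extension.

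This construction is the main new point of the paper. The positive results use methods close to those of Kato [K1], Aravire, Jacob and Tignol [AJ], and Zhao [Z], who treat the period-index problem for residue fields of small $p$-rank. Algebras with purely inseparable residue field are also studied in [Y]. We do not settle Artin's period-index conjecture for arbitrary $C_2$-fields, nor the cyclicity problem in prime degree, on which see [BV].

The paper is organized as follows. Section 2 treats residue fields of $p$-rank one. In section 3 we construct algebras with a prescribed residue algebra, and in section 4 we find two restrictions on their purely inseparable subfields. In section 5 we make these restrictions incompatible and prove the main theorem. Section 6 answers question (i) and shows that good splittability already fails in $p$-rank one.

**Notation.** All fields have characteristic $p$ and all algebras are finite dimensional. A Henselian valuation $v$ on a field extends uniquely to each division algebra $D$ over it. We write $V_D$, $M_D$, $\bar D$ for the valuation ring, its maximal ideal and the residue algebra. An element is *$p$-central* if it is noncentral and its $p$-th power is central.

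The symbol $[c,f)$ denotes the algebra with generators $s,X$ and relations $s^p-s=c$, $X^p=f$, $XsX^{-1}=s+1$, and also its Brauer class. We use the following standard facts about a field $F$ (see [A] and [GS, ch. 9]).

* **(A)** The rule $c\,d\log f\mapsto[c,f)$ defines a surjective homomorphism $\Omega^1_F\to \mathrm{Br}(F)[p]$. It kills exact forms and the forms $(c^p-c)\,d\log f$.
* **(B)** A central division algebra of degree $p^n$ is cyclic if and only if it is split by a simple purely inseparable extension of degree $p^n$. In particular, if it is cyclic and $n\ge1$, it has a $p$-central element.
* **(C)** If $\gamma\neq0$ is $p$-primary, then $\operatorname{ind}(p\gamma)$ divides $\operatorname{ind}(\gamma)/p$.
* **(D)** The Frobenius map induces multiplication by $p$ on $\mathrm{Br}(F)$. Restriction to a finite purely inseparable extension is surjective on Brauer groups.

A class in $\mathrm{Br}(K)$ is *tame* if an unramified extension splits it, and *wild* otherwise. Classes of order prime to $p$ are tame, and so are all classes when $k$ is perfect. A tame class has an unramified splitting field of degree equal to its index [JW, §5]. By Witt's theorem it is the sum of a class from $\mathrm{Br}(k)$ and a cyclic class $(\chi,t)$ with $\chi$ unramified.

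Let $D$ be central of degree $q=p^n$ over $K$, with $\bar D=k(\bar g)$ purely inseparable of degree $q$, and let $z$ be a parameter of $D$. The *level* of $D$ is
$$v(zgz^{-1}-g)/v(z).$$
Expansion in the basis $g^jz^l$ shows that the numerator is the minimum of $v(bc-cb)-v(b)-v(c)$ over $b,c\in D^*$. So the level does not depend on $g$ and $z$. It is the semilocal height of [Zh, theorem 4].

## 2. Residue fields of $p$-rank one

**Lemma 1.** *Let $[k:k^p]=p$. Then every wild class $\alpha\in\mathrm{Br}(K)$ of period $p$ is a symbol.*

**Proof.** Choose $a\in k\setminus k^p$. The forms $d\log a$, $d\log t$ are a basis of $\Omega^1_K$. Let $\Omega_0$ be their span over $k[[t]]$. It contains $d\log f$ for every $f\in K^*$. Forms in $\Omega_0$ give tame classes, and forms in $t\Omega_0$ give the zero class by Hensel's lemma.

Represent $\alpha$ by $\omega\in t^{-m}\Omega_0$ with $m\ge1$ minimal, and write
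$$\omega\equiv t^{-m}(c_1\,d\log a+c_2\,d\log t)\pmod{t^{1-m}\Omega_0},\qquad c_1,c_2\in k.$$

If $p\nmid m$, we add $m^{-1}d(c_2t^{-m})$ and so assume $c_2=0$. Put $A=c_1t^{-m}$ and $x=a$.

If $p\mid m$, write $c_1=\sum_{j<p}\gamma_j^pa^j$. The terms with $j>0$ give exact forms. By (A), the term with $j=0$ can be replaced by one with a smaller pole. So we assume $c_1=0$. Then $c_2\notin k^p$ by minimality. Put $A=c_2t^{-m}$ and $x=t$.

In both cases $v(A)=-m$, the forms $d\log A$, $d\log x$ are a basis of $\Omega_0$, and
$$\alpha=[A,x)+[b,x)+[c,A),\qquad v(b),v(c)\ge -r,\tag{1}$$
for some $r<m$.

Put $A'=A+b$ and $A''=A'+c$. Since $[A'',A'')=0$, we have $[c,A'')=-[A',A'')$. Therefore
$$\alpha=[A',x/A'')+[c,A/A'').$$
The forms $d\log A'$, $d\log(x/A'')$ are again a basis of $\Omega_0$. Since $A/A''\in1+tk[[t]]$, the form $c\,d\log(A/A'')$ lies in $t^{1-r}\Omega_0$. So we have an expression (1) with $r-1$ in place of $r$. When $r$ becomes negative, the last two terms of (1) vanish. $\square$

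**Lemma 2.** *Let $[k:k^p]=p$, and let $\alpha\in\mathrm{Br}(K)$ have period $p^n$, $n\ge1$. Suppose that $p^{n-1}\alpha$ is wild, or that all finite extensions of $k$ have trivial Brauer group. Then $\alpha$ is split by a simple purely inseparable extension of degree $p^n$.*

**Proof.** Starting from $K_0=K$, we construct purely inseparable fields $K_j=K(g_j)$ of degree $p^j$ which split $p^{n-j}\alpha$. Each $K_j$ is again a Laurent series field over a field of $p$-rank one.

Let $j<n$ and let $\gamma$ be the restriction of $p^{n-j-1}\alpha$ to $K_j$. Then $p\gamma=0$. We have $K_j\subset K^{1/p^j}$. By (D), the isomorphism $K^{1/p^j}\to K$, $c\mapsto c^{p^j}$, takes the restriction of $\gamma$ to $p^{n-1}\alpha$. So $\gamma\ne0$, and $\gamma$ is wild under the first hypothesis. By lemma 1, or by Witt's theorem if $\gamma$ is tame, we have $\gamma=[c,f)$.

We can arrange that $K(f)=K_j$. Indeed, for $j\ge1$ every proper intermediate field lies in $K(g_j^p)$. Replacing $c$ by $c+g_j^p-g_j$ if necessary, we may assume $c\notin K(g_j^p)$. Then one of $f$, $cf$ lies outside $K(g_j^p)$, and $[c,f)=[c,cf)$.

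Since $\gamma\neq0$, we have $f\notin K_j^p$. Put $g_{j+1}=f^{1/p}$. $\square$

**Theorem 1.** *Let $[k:k^p]\le p$.*

*(a) Let $\alpha\in\mathrm{Br}(K)$ be $p$-primary, and let $m\geq 0$ be minimal such that $p^m\alpha$ is tame. Then $\operatorname{ind}\alpha=p^m\operatorname{ind}(p^m\alpha)$.*

*(b) A central division algebra $D$ over $K$ is cyclic if $\bar D$ is a purely inseparable field extension of $k$.*

*(c) If all finite extensions of $k$ have trivial Brauer group, then every central division algebra over $K$ is cyclic. In particular this holds for every $C_1$-field $k$.*

**Proof.** (a) We may assume $m\ge1$. The inequality $\ge$ follows from (C). Let $L$ be an unramified splitting field of $p^m\alpha$ of degree $\operatorname{ind}(p^m\alpha)$. The class $p^{m-1}\alpha_L$ is still wild. So $\operatorname{ind}\alpha_L=p^m$ by lemma 2, which gives the other inequality.

(b) Let $L/K$ be unramified and let $z$ be a parameter of $D$. The ring $V_D\otimes V_L$ is $z$-adically complete, and its quotient by $z$ is the field $\bar D\otimes_k\bar L$. Hence $D\otimes_KL$ is a division algebra.

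It follows that $\alpha=[D]$ is $p$-primary. For the field $L$ of (a) we get $\operatorname{ind}\alpha=\operatorname{ind}\alpha_L=p^m$. So $p^m\alpha=0$ by (a). Now apply lemma 2 and (B).

(c) A tame class is of the form $(\chi,t)$, and its division algebra is cyclic. A wild $p$-primary division algebra is cyclic by lemma 2 and (B). A tensor product of cyclic algebras of coprime degrees is cyclic. Finally, a $C_1$-field satisfies both hypotheses on $k$. $\square$

## 3. Algebras with a prescribed residue algebra

In this section and the next, $F$ is a field with a nontrivial Henselian valuation of any rank, and $V=V_F$.

**Definition.** A division $F$-algebra $D$, not necessarily central, is *full* if $[\bar D:\bar F]=[D:F]$.

For a full algebra, lifts of a basis of $\bar D$ form a $V$-basis of $V_D$, and $M_D=M_FV_D$. If $U\subset D$ is an $F$-subspace, then $V_D/(U\cap V_D)$ is finitely generated and torsion free, hence free. So the image of $U\cap V_D$ in $\bar D$ has dimension $\dim U$. In particular, division subalgebras of a full algebra are full.

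Let $x,h\in V$ have $p$-independent residues, and let $0\ne\pi\in M_F$. The algebra $W=[\pi^{-p}h,x)$ has generators $X,H$ with
$$X^p=x,\qquad H^p-\pi^{p-1}H=h,\qquad XH-HX=\pi X.\tag{2}$$
The reduction of the order $\bigoplus_{j,l<p} VX^jH^l$ is the field
$$Z=\bar F(\bar x^{1/p},\bar h^{1/p}).$$
So $W$ is a full division algebra and this order is $V_W$.

We have $[V_W,V_W]\subset\pi V_W$. Hence $\pi^{-1}[\ ,\ ]$ induces an $\bar F$-bilinear Poisson bracket on $Z$, determined by $\{\bar X,\bar H\}=\bar X$. Put $\theta_\beta=\{\beta,\cdot\}$. For $\beta\in Z\setminus\bar F$ this is a nonzero derivation with kernel $\bar F(\beta)$.

The first assertion of the next proposition belongs to the theory of products with inertial algebras, cf. [JW, §3]. We also need to retain the bracket.

**Proposition 1.** *Let $\Delta$ be a central division algebra over $Z$. There is a full central division algebra $D$ over $F$ with $\bar D=\Delta$. Moreover, there is a $V$-linear map $\sigma:V_W\to V_D$ with $\sigma(1)=1$, reducing to the inclusion $Z\subset\Delta$, such that for $b,c\in V_W$*
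$$[\sigma(b),V_D]\subset\pi V_D,\qquad \overline{\pi^{-1}[\sigma(b),\sigma(c)]}=\{\bar b,\bar c\}.\tag{3}$$
*One can take $D\sim A_0\otimes_VW$, where $A_0$ is any Azumaya $V$-algebra with $\bar A_0\otimes_{\bar F}Z\sim\Delta$.*

**Proof.** Such an $A_0$ exists by (D), because $\mathrm{Br}(V)=\mathrm{Br}(\bar F)$. The reduction of $\Lambda=A_0\otimes_VV_W$ is a matrix algebra over $\Delta$. Since $V$ is Henselian, a primitive idempotent of this reduction lifts to an idempotent $e\in\Lambda$.

The ring $e\Lambda e$ is a $V$-free order in the central simple algebra $D=e\Lambda e\otimes_VF$, and its reduction is $\Delta$. Every nonzero element of $D$ is therefore a scalar multiple of a unit of $e\Lambda e$. So $D$ is a full division algebra and $V_D=e\Lambda e$.

Put $\sigma(b)=ebe$. For $y\in e\Lambda e$ we have $[\sigma(b),y]=e[b,y]e\in\pi V_D$.

Let $\delta$ be the reduction of the derivation $\pi^{-1}\operatorname{ad}b$ of $\Lambda$. The element $\bar c$ is central, and $\bar e\,\delta(\bar e)\,\bar e=0$ because $\bar e$ is idempotent. Hence $\bar e\,\delta(\bar e\bar c\bar e)\,\bar e=\{\bar b,\bar c\}\bar e$. This proves (3). $\square$

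If $\Delta=Z$, we always take $A_0=V$, so that $D=W$.

## 4. Restrictions on $p$-central elements

The first restriction comes from the bracket. Choose generators $\zeta,\eta$ of $Z$ over $\bar F$ and put $f=\{\zeta,\eta\}^{-1}$. Define an $\bar F$-linear map $T:Z\to\bar F$ by
$$T(\beta)=\text{the coefficient of }(\zeta\eta)^{p-1}\text{ in }f\beta,$$
with respect to the basis $\zeta^j\eta^l$, $0\le j,l<p$.

**Lemma 3.** *Let $\beta\in Z\setminus\bar F$. Then $\theta_\beta^p=\big(\sum_{j<p}\varphi_j\beta^j\big)\theta_\beta$ with $\varphi_j\in\bar F$, and $T(\beta)=f^p\varphi_{p-2}$.*

**Proof.** Choose $\gamma$ with $Z=\bar F(\beta,\gamma)$. Put $J=\partial(\beta,\gamma)/\partial(\zeta,\eta)$ and write
$$G=f/J=\sum_{j,l<p} G_{jl}\beta^j\gamma^l,\qquad G_{jl}\in\bar F.$$
Then $\theta_\beta=G^{-1}\partial_\gamma$.

For a derivation $\partial$ with $\partial^p=0$, the identities of Hochschild and Deligne [Ka, §5] give $(c\partial)^p=-\partial^{p-1}(c^{p-1})\,c\partial$. Hence $\theta_\beta^p=-G^{-p}\partial_\gamma^{p-1}(G)\,\theta_\beta$, that is, $\varphi_j=G^{-p}G_{j,p-1}$.

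Modulo exact forms in $\Omega^2_{Z/\bar F}$ we have
$$f\beta\,d\zeta\wedge d\eta=G\beta\,d\beta\wedge d\gamma\equiv G_{p-2,p-1}(\beta\gamma)^{p-1}d\beta\wedge d\gamma\equiv G_{p-2,p-1}J^p(\zeta\eta)^{p-1}d\zeta\wedge d\eta .$$
The last step is the inverse Cartier operator applied to $d\beta\wedge d\gamma=J\,d\zeta\wedge d\eta$. So $T(\beta)=J^pG_{p-2,p-1}=f^p\varphi_{p-2}$. $\square$

**Proposition 2.** *Let $D$ be as in proposition 1. Suppose that $\pi\in F^p$, and that no element of $\Delta\setminus Z$ has its $p$-th power in $\bar F$. Let $g\in V_D$ satisfy $g^p\in F$ and $\bar g\notin\bar F$. Then $\bar g\in Z$, and one of the following holds:*

*(i) $T(\beta)=0$ for all $\beta\in\bar F(\bar g)\setminus\bar F$;*

*(ii) $\Delta$ has a $p$-central element $b$ such that $T(\beta)\in Z^p$ for all $\beta\in Z^p(b^p)\setminus Z^p$.*

**Proof.** The hypothesis on $\Delta$ gives $\bar g\in Z$. Choose a decomposition of $V$-modules
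$$V_D=V\oplus N\oplus R,\qquad V\oplus N=\sigma(V_W).$$
For $y\in D$ let $\nu(y)$ be the minimum of $v([y,c])$ over $c\in V_D$. We claim that
$$\nu(c+n+r)=\min\{v(\pi n),\,v(r)\}\qquad(c\in F,\ n\in FN,\ r\in FR).\tag{4}$$

After scaling we may assume that the right side is $0$. By (3), $\operatorname{ad}(n+r)$ then preserves $V_D$. It induces a derivation of $\Delta$ whose restriction to $Z$ is $\theta_{\overline{\pi n}}$. This restriction is nonzero if $v(\pi n)=0$. If $v(\pi n)>0$, the induced derivation is $\operatorname{ad}\bar r$, which is nonzero since $\bar r\notin Z$. This proves (4).

Write $g=n+r$ with $n\in V\oplus N$ and $r\in M_FR$. Since $\operatorname{ad}(n^p)=(\operatorname{ad}n)^p$, we have $\nu(n^p)\ge pv(\pi)$. By (4),
$$n^p=c+\pi^{p-1}n_1+\pi^pr_1,\qquad c\in V,\ n_1\in N,\ r_1\in R.$$
Apply $\pi^{-p}\operatorname{ad}$ to this equation, reduce, and restrict to $Z$. We get
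$$\theta_{\bar g}^{\,p}=\theta_{\bar n_1}.\tag{5}$$

If $\bar n_1\in\bar F$, then $\theta_{\bar g}^p=0$. For $\beta\in\bar F(\bar g)$ we have $\theta_\beta=\mu\theta_{\bar g}$ with $\mu\in\bar F(\bar g)$. So $\theta_\beta^p=0$, and lemma 3 gives (i).

From now on assume $\bar n_1\notin\bar F$. Then $n^p\notin F$, so $r\ne0$. Write $r=\rho r_0$ with $\rho\in M_F$, $r_0\in R$ and $\bar r_0\neq 0$. Note that $\bar r_0\notin Z$.

Jacobson's formula gives $g^p=n^p+r^p+S$. Here $S$ is an $\mathbb F_p$-linear combination of iterated commutators of length $p$, each involving both $n$ and $r$. Thus
$$\pi^{p-1}n_1+\rho^pr_0^p+\pi^pr_1+S\in F.\tag{6}$$
Put $\varepsilon=\min\{(p-1)v(\pi),\,pv(\rho)\}>0$. By (3), a commutator in which $r$ occurs $j$ times has value at least
$$jv(\rho)+(p-j)v(\pi)\ \ge\ \Big(\frac jp+\frac{p-j}{p-1}\Big)\varepsilon\ >\ \varepsilon .$$
So the last two terms of (6) have value greater than $\varepsilon$.

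Divide (6) by a scalar of value $\varepsilon$ and reduce. If $(p-1)v(\pi)<pv(\rho)$, we get $\bar n_1\in\bar F$. If $(p-1)v(\pi)>pv(\rho)$, we get $\bar r_0^{\,p}\in\bar F$. Both are excluded, so the two values are equal.

Since $\pi\in F^p$, the unit $-\rho^p/\pi^{p-1}$ is a $p$-th power in $V$. So the reduced relation has the form $\bar n_1-b^p\in\bar F$, where $b\in\bar F^*\bar r_0$. Put $\Phi=b^p$. Then $\Phi\in Z\setminus\bar F$, the element $b$ is $p$-central, and (5) becomes $\theta_{\bar g}^p=\theta_\Phi$. In particular $\theta_\Phi(\bar g)=0$, so $\bar F(\Phi)=\bar F(\bar g)$.

Let $\beta\in Z^p(\Phi)\setminus Z^p$. Then $Z^p(\beta)=Z^p(\Phi)$. Since $Z^p\subset\bar F$, also $\bar F(\beta)=\bar F(\bar g)$. Writing $\theta_\beta=\mu\theta_{\bar g}$ as above, we find
$$\theta_\beta^p=\mu^p\theta_\Phi=\mu^p\,\frac{d\Phi}{d\beta}\,\theta_\beta .$$
The factor $\mu^p\,d\Phi/d\beta$ lies in $Z^p(\beta)$. So all the coefficients $\varphi_j$ of lemma 3 lie in $Z^p$, and $T(\beta)\in Z^p$. $\square$

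The second restriction does not involve the bracket. Let $\kappa$ be a field with $p$-independent elements $a,t$. Let $Q\ge p$ be a power of $p$, and put
$$E=\kappa(a^{1/Q},t^{1/Q}),\qquad \xi=a^{1/p},\qquad\eta=t^{1/p}.$$
The elements of $E$ whose $p$-th power lies in $\kappa$ form the field $\kappa(\xi,\eta)$.

Every $y\in E$ is uniquely a sum $\sum_{j,l<p}y_{jl}\,a^{j/Q}t^{l/Q}$ with $y_{jl}\in\kappa E^p$. Then
$$y^{Q/p}=\sum_{j,l<p} y_{jl}^{Q/p}\,\xi^j\eta^l,\qquad y_{jl}^{Q/p}\in\kappa^{Q/p}(a,t).\tag{7}$$
In particular, $y^{Q/p}\in\kappa$ if and only if $y\in\kappa E^p$.

Let $B$ be a central division algebra over $E$ of degree $d\in\{1,p\}$ such that
$$b^p\notin\kappa E^p\quad\text{for all } b\in B\setminus E.\tag{8}$$

**Lemma 4.** *Let $\bar F=\kappa$, and let $D$ be a full central division algebra over $F$ with $\bar D=B$. If $g\in D$ is $p$-central, then the residue field of $F(g)$ is $\kappa(y^{Q/p})$ for some $y\in E\setminus\kappa E^p$.*

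**Proof.** The residue field $\kappa_1$ of $F(g)$ is purely inseparable of degree $p$ over $\kappa$. It lies in $E$ by (8). By (7), it suffices to find $y\in E\setminus\kappa E^p$ with $y^{Q/p}\in\kappa_1$.

The algebra $D$ has degree $Qd$, so the centralizer $C$ of $g$ has degree $Qd/p$ over $F(g)$. Since $C$ is full, $\bar C$ has index $p$ in $B$. Lifting elements of $\bar C$ to $C$, we see that
$$[\kappa_1(c):\kappa_1]\le Qd/p\qquad\text{for all }c\in\bar C.\tag{9}$$
Recall also that $\kappa E^p$ has index $p^2$ in $E$.

If $d=1$, any $y\in\bar C\setminus\kappa E^p$ will do, by (9).

Let $d=p$ and let $\bar C$ be noncommutative. Then $\bar CE=B$. So the centre of $\bar C$ is $E'=\bar C\cap E$, and $\bar C\otimes_{E'}E=B$. Thus $[E:E']=p$, and $\bar C$ has degree $p$ over $E'$.

Choose $y\in E'\setminus\kappa E^p$ and a separable maximal subfield $E'(c)$ of $\bar C$. Replacing $c$ by $c^Q$, we may assume that $c$ is separable of degree $p$ over $\kappa_1$. Since $c$ is separable, the extension $\kappa_1(c,y)/\kappa_1$ is simple. Its degree is $p\,[\kappa_1(y):\kappa_1]$. By (9), $y^{Q/p}\in\kappa_1$.

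Finally, let $d=p$ and let $\bar C$ be commutative. By dimension, $\bar C$ is a maximal subfield $E(c)$ of $B$. One of $a^{1/Q}$, $t^{1/Q}$ has degree $Q$ over $\kappa_1$. If $E(c)/E$ were separable, the preceding argument would give an element of $\bar C$ of degree $pQ$ over $\kappa_1$, contradicting (9). So $y=c^p$ lies in $E$. It lies outside $\kappa E^p$ by (8), and $y^{Q/p}=c^Q\in\kappa_1$ by (9). $\square$

## 5. The cyclicity problem

We shall apply proposition 1 several times, with elements $\pi$ of very different values. An ultrapower keeps these scales apart.

Let $K_\infty$ be an ultrapower of $K$ for a nonprincipal ultrafilter on $\mathbb N$. It is Henselian. Its residue field $k_\infty$ and its value group $\mathbb Z_\infty$ are the ultrapowers of $k$ and $\mathbb Z$. Given $m\ge1$, choose convex subgroups
$$\mathbb Z_\infty=\Gamma_0\supsetneq\Gamma_1\supsetneq\dots\supsetneq\Gamma_m=\mathbb Z .$$
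They exist because the powers of an infinite positive integer generate distinct convex subgroups.

Let $F_j$ be the residue field of the valuation $v \bmod\Gamma_j$. Then $F_0=K_\infty$. For $j<m$ the field $F_j$ has a nontrivial Henselian valuation with residue field $F_{j+1}$. The field $\kappa=F_m$ has a Henselian discrete valuation with parameter $t$ and residue field $k_\infty$.

We regard $K$ as a subfield of every $F_j$. A $p$-independent subset of $k$ stays $p$-independent in $k_\infty$. Together with $t$ it is therefore $p$-independent in $\kappa$, and hence in every $F_j$.

Fix $a\in k\setminus k^p$. Suppose that a central division algebra $D$ of degree $q=p^n$ over $K_\infty$ contains elements $g,z$ with
$$v(g^q-a)>0,\qquad qv(z)=v(t),\qquad v(zgz^{-1}-g)=i\,v(z).\tag{10}$$
Representing its structure constants by sequences, we write $D$ as an ultraproduct of central division algebras $D_\nu$ over $K$. By uniqueness, the valuation of $D$ is the ultraproduct of their valuations. Łoś's theorem and the fundamental inequality now give the following.

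* Almost all $D_\nu$ have residue algebra $k(a^{1/q})$, and the sequence of their levels represents $i\in\mathbb Z_\infty$.
* If $D$ has no $p$-central element, then almost all $D_\nu$ have none.

**Lemma 5.** *Let $E=\kappa(a^{1/Q},t^{1/Q})$, and let $i>0$ be an integer prime to $p$. Then $B=[t^{-i/Q},a^{1/Q})$ is a division algebra over $E$ which satisfies (8). It contains elements $g,z$ satisfying (10) with $q=pQ$, for the discrete valuation of $\kappa$.*

**Proof.** Let $s,g$ be generators with $s^p-s=t^{-i/Q}$, $g^p=a^{1/Q}$ and $gsg^{-1}=s+1$. The extension $E(s)/E$ is totally ramified, so the residue of the norm of a unit is a $p$-th power. Hence $a^{1/Q}$ is not a norm, and $B$ is a division algebra.

Choose integers $r,r'$ with $pr'-ir=1$ and put $z=s^rt^{r'/Q}$. Then $gzg^{-1}=z(1+s^{-1})^r$, which gives (10).

Over $\kappa E^p$ the algebra $B$ has dimension $p^4$, ramification index $p^2$ and residue degree $p^2$. So all intermediate fields are defectless. If (8) failed for $b$, then $E(b)/\kappa E^p$ would have exponent one and degree $p^3$. Its ramification index is at most $p$, because the value group is cyclic. Its residue degree is at most $p$, because the residue extension of $B$ is simple. This is a contradiction. $\square$

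**Theorem 2.** *(a) Let $[k:k^p]\ge p^2$, let $n\ge5$, and let $i>0$ be prime to $p$. There is a central division algebra $D$ of degree $p^n$ over $K$, with $\bar D=k(a^{1/p^n})$ and level $i$, which has no $p$-central element.*

*(b) If $[k:k^p]\ge p^4$, there is such an algebra with $n=2$ and some level prime to $p$.*

*These algebras are splittable. They are neither cyclic nor good splittable.*

**Proof.** In case (a) put $m=n-1$ and $Q=p^m$, and take $B$ from lemma 5. In case (b) put $m=2$, $Q=p^2$ and $B=E$. Let $\kappa_0=\kappa^{Q/p}(a,t)$.

1\) We first choose elements $\lambda,\tau_{jl}\in k$, for $0\le j<p$ and $1\le l<p$, such that $\lambda\notin\kappa_0$ and
$$c_{jl}\in\kappa_0(\lambda),\quad \sum\tau_{jl}c_{jl}\in\kappa^p(a,t)\quad\Longrightarrow\quad\text{all }c_{jl}=0.\tag{11}$$

In case (a), take $u\in k$ such that $a,u$ are $p$-independent. Put $\lambda=u^{p^2}$ and $\tau_{jl}=u^{pj+l}$. For every $r$, the element $u$ has degree $p^r$ over $\kappa^{p^r}(a,t)$. Since $\kappa_0\subset\kappa^{p^3}(a,t)$, we get $\lambda\notin\kappa_0$ and $\kappa_0(\lambda)\subset\kappa^{p^2}(a,t)$. To check (11), note that $1,u,\dots,u^{p-1}$ are independent over $\kappa^p(a,t)$. This gives $\sum_jc_{jl}u^{pj}=0$ for each $l$, and hence $c_{jl}=0$.

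In case (b), take $p$-independent elements $a,u_1,u_2,u_3$ of $k$. Put $\lambda=u_1$ and $\tau_{jl}=u_2^ju_3^l$. Here $\kappa_0=\kappa^p(a,t)$, and both conditions follow from $p$-independence.

2\) Now we construct the algebra. Put $Z_j=F_j(a^{1/p^j},t^{1/p^j})$, so that $Z_0=K_\infty$ and $Z_m=E$. For $j<m$, the valuation of $F_j$ with residue field $F_{j+1}$ extends to $Z_j$, with residue field $F_{j+1}(a^{1/p^j},t^{1/p^j})$.

Put $D_m=B$. For $j=m-1,\dots,1$, apply proposition 1 over $Z_j$ with $x=a^{1/p^j}$, $h=t^{1/p^j}$, $\Delta=D_{j+1}$ and any nonzero $\pi\in M_{F_j}$. It gives a full central division algebra $D_j$ over $Z_j$ with residue algebra $D_{j+1}$.

For the last step put $Z=Z_1=F_1(\xi,\eta)$ and $\Delta=D_1$. We use different generators of $Z$. Let
$$\zeta=\xi+\lambda\eta,\qquad P=\sum_{j,l} l^{-1}\tau_{jl}\,\zeta^j\eta^l,\qquad f=\sum_{j,l}\tau_{jl}\,\zeta^j\eta^{l-1}.$$
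The Jacobian of $(\zeta,\zeta P)$ with respect to $(\zeta,\eta)$ is $\zeta f\ne0$. So $Z=F_1(\zeta,\zeta P)$, and the elements $x=\zeta^p$ and $h=(\zeta P)^p$ of $K$ are $p$-independent in $F_1$.

Apply proposition 1 over $F_0$ to these $x,h$ and to $\Delta$, choosing $\pi$ to be a $p$-th power. Call the resulting algebra $D$. Its bracket satisfies $\{\zeta,\zeta P\}=\zeta$, that is, $\{\zeta,\eta\}=f^{-1}$. So the map $T$ of section 4 is
$$T\Big(\sum_{j,l<p}\beta_{jl}\,\zeta^j\eta^l\Big)=\sum_{j=0}^{p-1}\sum_{l=1}^{p-1}\tau_{jl}\,\beta_{p-1-j,\;p-l}.\tag{12}$$

Consider also the composite valuations of $F_0$ and $F_1$ with residue field $\kappa$. We call residues for these valuations *final residues*. For them $D$ is full over $F_0$ and $\Delta$ is full over $F_1$, and both have residue algebra $B$.

So lemma 4 applies to $D$ over $F_0$. It also applies to $\Delta$ over $Z$, with $\kappa(\xi,\eta),\xi,\eta,Q/p$ in place of $\kappa,a,t,Q$. Condition (8) is unchanged there, since $\xi,\eta\in E^p$.

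3\) We check the remaining hypothesis of proposition 2. Suppose that $b\in\Delta\setminus Z$ and $b^p\in F_1$. Then $Z(b)/F_1$ has exponent one and degree $p^3$. By fullness, the same holds for its final residue field over $\kappa$. By (8) this field lies in $E$, and hence in $\kappa(\xi,\eta)$. But the latter has degree $p^2$, a contradiction.

4\) Suppose that $D$ has a $p$-central element $g$. Since $F_0(g)$ is full, we may choose $g$ integral, with residue $\bar g\in\Delta\setminus F_1$. We claim that there are $y\in E\setminus\kappa E^p$ and $\beta\in Z$ such that $\beta$ has final residue $y^{Q/p}$ and $T(\beta)\in Z^p$.

In case (i) of proposition 2, apply lemma 4 to $D$. The final residue field of $F_1(\bar g)$ is $\kappa(y^{Q/p})$ for some $y\in E\setminus\kappa E^p$. Take for $\beta$ any lift of $y^{Q/p}$ to $F_1(\bar g)$.

In case (ii), apply lemma 4 to $\Delta$ and its $p$-central element $b$. It gives $b_1\in Z(b)\setminus Z$ with final residue $y^{Q/p^2}$, where $y\in E\setminus\kappa E^p$. Take $\beta=b_1^p$, which lies in $Z^p(b^p)\setminus Z^p$. This proves the claim.

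5\) Put $\beta'=y^{Q/p}$. By (7), $\beta'\notin\kappa$, and its coordinates in the basis $\xi^j\eta^l$ lie in $\kappa_0$. Substituting $\xi=\zeta-\lambda\eta$, we see that its coordinates $\beta'_{jl}$ in the basis $\zeta^j\eta^l$ lie in $\kappa_0(\lambda)$.

The elements $\zeta^j\eta^l$ form an integral basis of $Z$ for the composite valuation. So we may take final residues in (12). We get
$$\sum\tau_{jl}\,\beta'_{p-1-j,\;p-l}\ \in\ \kappa(\xi,\eta)^p=\kappa^p(a,t).$$
By (11), $\beta'_{jl}=0$ for all $l\ge1$. Thus $\beta'\in\kappa(\xi+\lambda\eta)$, and in the coordinates $\xi,\eta$ we have
$$\frac{\partial\beta'}{\partial\eta}=\lambda\,\frac{\partial\beta'}{\partial\xi}.$$
Both derivatives have coordinates in $\kappa_0$, while $\lambda\notin\kappa_0$. So both vanish, and $\beta'\in\kappa$. This contradiction shows that $D$ has no $p$-central element.

6\) It remains to find elements satisfying (10) and return to $K$.

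In case (a), lift the elements $g,z$ of lemma 5 from $B$ to $D$.

In case (b), $\Delta$ is the algebra (2) with $x=\xi$, $h=\eta$ and some $\pi\in F_1$. Let $g,z\in D$ be lifts of its generators $X,H$. By (2) they satisfy (10) with $q=p^2$ and $i=p^2v(\pi)-1$, where $v(t)=1$. This $i$ is prime to $p$.

So almost all $D_\nu$ have the required properties. They are not cyclic by (B). They are splittable by Cohen's theorem, applied to the field generated over $K$ by a lift of $a^{1/p^n}$. A section mapping $k$ into $K$ would take $a^{1/p}$ to a $p$-central element, so they are not good splittable. $\square$

The degree in (b) is the least possible, by [Zh, proposition 6]. Theorems 1 and 2 together give our main result.

**Theorem 3.** *For a field $k$ of characteristic $p>0$ the following are equivalent:*

1. *$[k:k^p]\le p$;*
2. *every central division algebra over $k((t))$ whose residue algebra is a purely inseparable field extension of $k$ is cyclic;*
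3. *every central division algebra over $k((t))$ of level one whose residue algebra is a simple purely inseparable field extension of $k$ is cyclic.*

*If all finite extensions of $k$ have trivial Brauer group, for example if $k$ is separably closed, then these conditions hold if and only if every central division algebra over $k((t))$ is cyclic.*

## 6. Good splittability and reduction to level one

Let $D$ have a simple purely inseparable residue field. Following [Zh], for a section $u:\bar D\to D$ and a parameter $z$ we write
$$zu(c)z^{-1}=u(c)+\sum_{j\ge1}u(\delta_j(c))z^j .$$
Question (i) asks for a pair $(z,u)$ such that $\delta_j=0$ whenever the level does not divide $j$.

We use Kato's filtration $\mathrm{fil}_r$, $r\ge0$, on the $p$-primary Brauer group of a Laurent series field [K2, §§3, 5]. It is an increasing filtration by subgroups with the following properties.

* The cyclic class $[(w_0,w_1),b)$ defined by a Witt vector of length two lies in $\mathrm{fil}_r$ if $pv(w_0)\ge -r$ and $v(w_1)\ge-r$. In particular, $[c,b)\in\mathrm{fil}_r$ if $v(c)\ge-r$.
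* If $r\ge1$ and $c$ is a unit whose residue is not a $p$-th power, then $[ct^{-r},t)\notin\mathrm{fil}_{r-1}$.

**Theorem 4.** *Let $k$ be any imperfect field, let $a\in k\setminus k^p$, and let $i>0$ be prime to $p$. There is an integer $M>pi$, prime to $i$, such that the division algebra $D$ of the class*
$$\alpha=[(t^{-i},0),a)+[at^{-p^2M},t)$$
*has degree $p^2$, residue field $k(a^{1/p^2})$ and level $i$. For any such $M$:*

*(a) $D$ is not good splittable;*

*(b) if $i>1$ and $k$ contains a primitive $i$-th root of unity, then there is no pair $(z,u)$ with $\delta_j=0$ for all $j$ not divisible by $i$.*

**Proof.** Denote the two summands of $\alpha$ by $\alpha_0$ and $\alpha_1$, and put $N=p^2M$. Note that $\alpha_0\in\mathrm{fil}_{pi}$.

Use the fields of section 5 with $m=1$, and first take an infinite $M\equiv1\pmod i$. For the valuation of $F_0$ with residue field $\kappa$, the class $\alpha_0$ comes from an Azumaya algebra. Over $\kappa(\xi,\eta)$ its reduction becomes $[t^{-i},\xi)=[\eta^{-i},\xi)$. This is the algebra $B$ of lemma 5 with $Q=p$. By proposition 1, the division algebra of $\alpha$ is full with residue algebra $B$. So it has degree $p^2$ and contains elements satisfying (10). Łoś's theorem now gives a finite $M$ as required.

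(a) Suppose that a section $u$ satisfies $k'=u(k)\subset K$. Then $K=k'((t))$. The field $K'=k'^{1/p^2}((t))$ contains a copy of the maximal subfield $K(u(a^{1/p^2}))$, so it splits $\alpha$.

Write $a=\sum_{j\ge0}a_jt^j$ with $a_j\in k'$. Then $a_0\notin k'^p$, and
$$\alpha_1=\sum_{j=0}^N[a_jt^{j-N},t).$$
Consider these terms over $K'$, using (A). If $p\nmid j$, the corresponding form is exact. If $p$ divides $j$ exactly once, the form becomes exact after we take the $p$-th root of the first entry. If $p^2\mid j$, the term equals $[a_j^{1/p^2}t^{j/p^2-M},t)$.

So over $K'$ we have $\alpha_1=[ct^{-M},t)$, where the residue of $c$ is $a_0^{1/p^2}$. This residue is not a $p$-th power in $k'^{1/p^2}$. Hence $\alpha_1\notin\mathrm{fil}_{M-1}$ over $K'$, while $\alpha_0\in\mathrm{fil}_{pi}\subset\mathrm{fil}_{M-1}$. So $K'$ does not split $\alpha$, a contradiction.

(b) Suppose such a pair exists, and let $\epsilon\in k$ be a primitive $i$-th root of unity. Then $u(\epsilon)=\epsilon$, since all $i$-th roots of unity in $D$ lie in $k$. The map
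$$\psi:\ \sum u(c_j)z^j\longmapsto\sum u(c_j)\epsilon^jz^j$$
respects the commutation rule. So it is a ring automorphism of $D$. It preserves the valuation and acts trivially on $\bar D$. Its restriction to the centre $K$ therefore fixes $\alpha$.

We have $\psi(a)\equiv a \pmod t$ and $\psi(t)=\epsilon^{p^2}t(1+r)$ with $v(r)>0$. Since $\epsilon^{p^2}$ is a $p$-th power,
$$\psi(\alpha_1)-\alpha_1=[ct^{-N},t)+[\psi(at^{-N}),\,1+r),\qquad \bar c=(\epsilon^{-p^2N}-1)\,a .$$
The second term lies in $\mathrm{fil}_{N-1}$, because $d\log(1+r)=r(1+r)^{-1}d\log r$ when $r\neq0$. The first does not, because $\epsilon^{-p^2N}-1$ is a nonzero $p$-th power.

On the other hand, $\psi(\alpha_0)-\alpha_0\in\mathrm{fil}_{pi}\subset\mathrm{fil}_{N-1}$. So $\psi(\alpha)\ne\alpha$, a contradiction. $\square$

When $[k:k^p]=p$, the algebras of theorem 4 are cyclic by theorem 1. So in Zheglov's class cyclicity is strictly weaker than good splittability.

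**Remark.** The following questions remain open.

i) What is the least degree of a noncyclic algebra in this class when $[k:k^p]=p^2$? By theorem 2 it lies between $p^2$ and $p^5$.

ii) Is every algebra in this class a crossed product?
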